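\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\widehat{h}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Kuroda's Class Number Formula for Galois Extensions}
\author{Claude}
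\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\maketitle

\section*{Introduction}
Let $K/k$ be a Galois extension of number fields with group $G$, and let
$k_1,\ldots,k_n$ be the fixed fields of subgroups $H_1,\ldots,H_n$. Fix a
finite set $S$ of places of $k$ containing the infinite ones. The group of
$S$-units and the $S$-class number of an intermediate field $F$ are written
$E_F$ and $h(F)$, and we put $E_i=E_{k_i}$. We always assume that the family
is {\em covering}, that is, $K=k_1+\ldots+k_n$. By the normal basis theorem
this means $\Q[G]=\sum\Q[G]^{H_i}$, and it implies that the unit index
$$ q(K)=(E_K:E_1\cdots E_n) $$
is finite.

For Klein's four-group, the three quadratic subextensions and ordinary units,
Lemmermeyer \cite{Lem} proved
\begin{equation}\label{V4}
 h(K)=2^{d-\kappa-2-v}\,q(K)\,h(k_1)h(k_2)h(k_3)/h(k)^2 .
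\end{equation}
Here $d$ counts the ramified infinite places of $k$, $\kappa$ is the rank of
$E_k$, and $v$ is $1$ or $0$ according as $K/k$ is or is not generated by
square roots of units. Formulas for elementary abelian groups go back to
Kuroda \cite{Kur}, and de Smit \cite{dS2} extended them to $S$-class numbers
by means of a general formula depending on a map of permutation modules.
Dihedral groups were treated by Bartel \cite{Bar} and by Caputo and Nuccio
\cite{CN}. The widest class of families for which we know a formula for
$q(K)$ is that of Bartel and de Smit \cite{BdS}, whose hypothesis forces
\begin{equation}\label{star}
 \sum_i\big((k_i:k)-1\big)=(K:k)-1 .
\end{equation}

In this paper we determine all Galois groups and all covering families for
which there is a formula of Kuroda's type, and we give the formula
(Theorem \ref{T1}). When our criterion fails at a prime $p$, the signature and
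the $p$-class numbers of all intermediate fields do not determine the $p$-part
of the ordinary unit index, not even up to a bounded factor. If the $k_i/k$
are normal, the criterion is combinatorial (Theorem \ref{T2}). It holds for
the cyclic subextensions of every abelian extension, and this gives a closed
formula containing (\ref{V4}) (Theorem \ref{T3}). It fails for the natural
analogue of this family in certain groups of order $p^6$.

The proof of the formula starts from Brauer's class number relation
\cite{Bra}, for which algebraic proofs are available \cite{dS3,Cap}, and uses
the technique of regulator constants \cite{Kan,DD,Bar,BdS}. For the converse
we have to construct extensions with controlled class groups. Kataoka and
Ozaki \cite{KO} did this for $p$-groups, and we follow their idea of passing
from class groups to units through the Tate sequence. Their construction rests
on Ozaki's theorem on $p$-class field towers \cite{Oza}, which does not apply
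to other groups. We therefore give a construction for arbitrary $G$. Its use
of free summands of the unit group comes from \cite{Oza,HMR}; see also
\cite{Kim}.

\section{The Formula}
Put $P=\bigoplus_i\Z[G/H_i]$, and let $\iota:\Z[G]\lra P$ send $1$ to
$(H_1,\ldots,H_n)$. For a $G$-module $M$, the map $\Hom_G(\iota,M)$ is the
summation $\bigoplus M^{H_i}\lra M$. Since the family is covering, $\iota$ is
injective. Let $R$ be the quotient of $\cok\iota$ by its torsion subgroup. For
finitely generated $M$, the complex
$$ C(M):\qquad 0\lra\Hom_G(R,M)\lra\bigoplus_i M^{H_i}\lra M\lra 0 $$
is exact on the left. Its homology on the right has order
$q(M)=(M:\sum M^{H_i})$. Its homology in the middle embeds into the group of
homomorphisms from the torsion of $\cok\iota$ to the torsion of $M$; we denote
its order by $\delta(M)$. Thus $\delta(M)=1$ for lattices, and
$\delta(K):=\delta(E_K)$ is bounded in terms of $G$ and the $H_i$. It plays
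the role of $2^v$ in (\ref{V4}).

Let $Y$ be the free abelian group on the places of $K$ above $S$. For a place
$v$ of an intermediate field $F$ above $\fp\in S$ put $n_v=(F_v:k_\fp)$, and
set
$$ \hh(F)=\frac{h(F)}{(F:k)}\prod_v n_v , $$
the product being taken over all such $v$.

For a prime $p$ we write $v_p$ for the $p$-adic valuation. By the
Krull--Schmidt theorem, each $G$-lattice $X$ defines an element
$[X]_p=[X\otimes\Z_p]$ of the $\Q$-vector space whose basis consists of the
isomorphism classes of indecomposable $\Z_p[G]$-lattices. The dual of $X$ is
written $X^\vee$.

\begin{thm}\label{T1}
Let $H_1,\ldots,H_n$ be a covering family in a finite group $G$, and let $p$
be a prime. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] there are $e_H\in\Q$, indexed by the subgroups of $G$, such that
\begin{equation}\label{crit}
 [\Z[G]]_p-[P]_p+[R]_p=\sum_H e_H\,[\Z[G/H]]_p\,;
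\end{equation}
\item[(ii)] there are $e_H\in\Q$ such that, for every $G$-extension $K/k$ and
every $S$, the two sides of
\begin{equation}\label{main}
 \prod_H\hh(K^H)^{e_H}=\frac{q(K)}{\delta(K)\,q(Y)}
\end{equation}
have the same $p$-adic valuation;
\item[(iii)] for ordinary units and class numbers, $v_p(q(K)/q(K'))$ is
bounded as $K/k$, $K'/k'$ run through the pairs of unramified $G$-extensions
of totally complex fields with $(k:\Q)=(k':\Q)$ and
$v_p(h(K^H))=v_p(h(K'^H))$ for all $H$.
\end{enumerate}
Any exponents satisfying {\rm(i)} may be used in {\rm(ii)}.
\end{thm}

For instance, if (\ref{star}) holds, then $R$ and $R^G$ both have rank $n-1$.
Hence $R\simeq\Z^{n-1}$, and (i) holds for all $p$.

The implication (ii) $\Lra$ (iii) is clear: for the extensions in (iii) all
$n_v$ equal $1$, the module $Y$ is free of rank $\frac12(k:\Q)$, and
$\delta(K)$ is bounded. The main ingredient of (iii) $\Lra$ (i) is the
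following result, in which $\Cl_p(F)$ and $F^1$ denote the $p$-class group and
the Hilbert $p$-class field of $F$.

\begin{prop}\label{P1}
Let $G$ be a finite group, and let finitely many finite $\Z_p[G]$-modules be
given. There are an unramified $G$-extension $K_0/k_0$ of totally complex
fields and an integer $N$ with the following property. For each given module
$A$ there is an extension $k/k_0$ of degree $N$, linearly disjoint from
$K_0$, such that $K=K_0k$ satisfies
$$ \Gal(K^1/k)\simeq A\rtimes\Gal(K_0^1/k_0), $$
compatibly with the projections onto $G$.
\end{prop}

For these fields, and for ordinary units, we will show that
\begin{gather}
 \#\Cl_p(K^H)=\#A_H\cdot\#\Cl_p(K_0^H),\label{hA}\\
 v_p\Big(\frac{q(K)}{\delta(K)}\Big)=c_0+
 v_p\Big(\frac{\#A\cdot\#(R^\vee\otimes A)_G}{\prod_i\#A_{H_i}}\Big),
 \label{qA}
\end{gather}
where the subscripts denote coinvariants and $c_0$ does not depend on $A$.
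The base fields constructed in this way have large degree; we make no claim
about the converse over a prescribed base field.

Now suppose that all $H_i$ are normal. For a simple $\F_p[G]$-module $\Sigma$,
let $I_\Sigma$ be the set of $i$ such that $H_i$ acts trivially on $\Sigma$.
We say that the {\em tree condition} holds at $p$ if each $I_\Sigma$ is the
vertex set of a tree in which
$$ p\nmid(k_i\cap k_j:k_i\cap k_j\cap k_l)
   \quad\text{whenever $l$ lies on the path from $i$ to $j$.} $$
This degree equals $(H_iH_jH_l:H_iH_j)$. Such trees are a $p$-local version of
the join trees of \cite{BFMY}. For $I\subseteq\{1,\ldots,n\}$ put
$H_I=\prod_{i\in I}H_i$ and $k_I=\bigcap_{i\in I}k_i$, so that
$k_\emptyset=K$. A {\em trivial relation} in $\bigoplus M^{H_i}$ is a sum of
vectors having an entry $x\in M^{H_i}\cap M^{H_j}$ at $i$, the entry $-x$ at
$j$, and zeros elsewhere.

\begin{thm}\label{T2}
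For a covering family of normal subgroups, the assertions of
Theorem~\ref{T1} hold if and only if the tree condition holds at $p$. In this
case the $p$-part of
\begin{equation}\label{incl}
 \prod_{I\subseteq\{1,\ldots,n\}}\hh(k_I)^{(-1)^{\#I}}
   =\frac{q(K)}{\delta(K)\,q(Y)}
\end{equation}
is valid, and $\delta(K)$ has the same $p$-part as the index of the trivial
relations in the group of all $(\eps_i)\in\prod E_i$ with
$\eps_1\cdots\eps_n=1$.
\end{thm}

\section{The proofs}

\subsection*{Proof of (\ref{main})}
Assume (\ref{crit}), and choose $m\ge1$ such that the $m_H=me_H$ are integers.
Put $\chi(M)=q(M)/\delta(M)$.

Given a finitely generated abelian group $B$ and a Haar measure on
$B\otimes\R$, let $\vol B$ be the covolume of the image of $B$ divided by the
order of the torsion subgroup of $B$. If $M$ is a finitely generated
$G$-module and $V=M\otimes\R$ carries an invariant inner product, we give
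$V^H$ this inner product divided by $\#H$, and put
$$ \rho(M)=\prod_H(\vol M^H)^{m_H}. $$

\begin{lemma}\label{Lvol}
The class of $\chi(M)^m\rho(M)$ in $\R^\times/\Z_{(p)}^\times$ depends only on
the isomorphism class of the $\R[G]$-module $V$.
\end{lemma}

\begin{proof}
Isomorphic real representations with invariant inner products are
equivariantly isometric. We may therefore fix $V$, its inner product, and a
measure on $\Hom_G(R,V)$. Since $C(V)$ is exact,
$$ \chi(M)=c_1\,\frac{\vol\Hom_G(P,M)}{\vol M\cdot\vol\Hom_G(R,M)}, $$
where $c_1$ depends only on $C(V)$ and its measures.

Put $X=\bigoplus_{m_H<0}\Z[G/H]^{-m_H}$ and
$X'=\bigoplus_{m_H>0}\Z[G/H]^{m_H}$. By (\ref{crit}), the lattices
$(\Z[G]\oplus R)^m\oplus X$ and $P^m\oplus X'$ become isomorphic over $\Z_p$.
By approximation, the first embeds into the second with finite index prime to
$p$. The induced map on $\Hom_G(-,M)$ has finite kernel and cokernel of order
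prime to $p$, and its effect on measures depends only on $V$. Hence, modulo
$\Z_{(p)}^\times$,
$$ \chi(M)^m=c_2\,\frac{\vol\Hom_G(X,M)}{\vol\Hom_G(X',M)}
   =\frac{c_2}{\rho(M)} $$
with $c_2$ depending only on $V$.
\end{proof}

We use the following inner products. On $E_K$, the squared length of $\eps$ is
$\sum_w(\log|\eps|_w)^2/n_w$, with normalized absolute values. On $Y$, the
places $w$ are orthogonal of squared length $n_w$. On $\Z$, the squared length
of $1$ is $\#G$. After division by $\#H$, these induce the forms defined in
the same way for $F=K^H$; here a place of $F$ is identified with the sum of
the places above it. The Gram determinant of $\sum x_v^2/n_v$ on the integral
vectors with $\sum x_v=0$ is $\sum n_v/\prod n_v$, and
$\sum n_v=\#S\cdot(F:k)$. Therefore
$$ (\vol E_F)^2=\frac{\mathrm{Reg}_F^2}{w_F^2}\cdot
   \frac{\#S\cdot(F:k)}{\prod n_v},\qquad
   (\vol Y^H)^2=\prod n_v,\qquad(\vol\Z^H)^2=(F:k), $$
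where $\mathrm{Reg}_F$ is the $S$-regulator and $w_F$ the number of roots of
unity.

The left side of (\ref{crit}) has character $0$. Thus $\sum m_H=0$, and
Brauer's relation (\cite{Bra}; for general $S$ see \cite{dS2,Cap}) says that
$$ \prod_H\big(h(K^H)\,\mathrm{Reg}_{K^H}/w_{K^H}\big)^{m_H}=1 . $$
Substituting the volumes, we get
$$ \prod_H\hh(K^H)^{m_H}=\frac{\rho(Y)}{\rho(E_K)\rho(\Z)} . $$
By the unit theorem, $E_K\oplus\Z$ and $Y$ define the same real
representation. As $\chi(\Z)=1$, Lemma \ref{Lvol} shows that the right side is
$(\chi(E_K)/q(Y))^m$ up to a $p$-adic unit. This proves (i) $\Lra$ (ii).

\subsection*{Proof of the converse}
Granting Prop. \ref{P1}, (\ref{hA}) and (\ref{qA}) for the moment, we prove
(iii) $\Lra$ (i). Let $A$, $A'$ be finite $\Z_p[G]$-modules with
$\#A_H=\#A'_H$ for all $H$. Applying Prop. \ref{P1} to $A^j$ and $A'^j$ gives,
by (\ref{hA}), a pair of extensions as in (iii). Since $j$ is arbitrary and
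$\delta$ is bounded, (\ref{qA}) forces
$\#(R^\vee\otimes A)_G=\#(R^\vee\otimes A')_G$.

Attach to each $A$ the vector consisting of the $\Z_p$-lengths of
$(R^\vee\otimes A)_G$ and of the $A_H=(\Z[G/H]\otimes A)_G$. These vectors are
additive in direct sums, so their differences form a group. We have just seen
that forgetting the first coordinate is injective on this group. The first
coordinate is therefore a $\Q$-linear function of the others. Now the
Pontryagin dual of $(X\otimes A)_G$ is $\Hom_G(X,B)$, where $B$ is the dual of
$A$. Clearing denominators, we find $m\ge1$ and permutation lattices $X$, $X'$
such that $L=((R^\vee)^m\oplus X)\otimes\Z_p$ and $L'=X'\otimes\Z_p$ satisfy
$$ \#\Hom_G(L,B)=\#\Hom_G(L',B) $$
for all finite $\Z_p[G]$-modules $B$.

We finish with the counting argument of Lov\'asz \cite{Lov}. By induction on
$\#B$, the lattices $L$ and $L'$ admit equally many surjections onto $B$. The
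surjections $L\lra L'/p^jL'$ thus form an inverse system of nonempty finite
sets, and so $L$ maps onto $L'$. By symmetry the ranks are equal, and
$L\simeq L'$. Permutation lattices are self-dual, so dualizing gives (i).

\subsubsection*{Proof of (\ref{hA}) and (\ref{qA})}
The extension $K^1/K^H$ is unramified and contains $(K^H)^1$. Hence
$\Cl_p(K^H)$ is the $p$-part of the abelianization of
$\Gal(K^1/K^H)\simeq A\rtimes\Gal(K_0^1/K_0^H)$. The same reasoning applies to
$K_0^H$, and (\ref{hA}) follows.

For (\ref{qA}) we use the Tate sequence of Ritter and Weiss in the form given
in \cite[Prop. 2.1]{KO}. For every unramified $G$-extension $K/k$ there is an
exact sequence of finitely generated $G$-modules
\begin{equation}\label{Tate}
 0\lra E_K\lra Q_1\lra Q_0\lra\nabla_K\lra0
\end{equation}
with $Q_1$ cohomologically trivial and $Q_0$ free. Here $\nabla_K$ is an
extension of the augmentation ideal $I_G$ by $\Cl(K)$. Its class in
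$\Ext^1_G(I_G,\Cl(K))=H^2(G,\Cl(K))$ is that of the Galois group over $k$ of
the Hilbert class field of $K$. For the fields of Prop. \ref{P1} this gives
\begin{equation}\label{nabla}
 \nabla_K\otimes\Z_p\simeq A\oplus(\nabla_{K_0}\otimes\Z_p).
\end{equation}

The terms of $C(M)$ are $(X^\vee\otimes M)^G$ for $X=R,P,\Z[G]$. Let $C'(M)$
be the complex obtained by taking coinvariants instead. It is rationally
isomorphic to $C(M)$, so its homology is finite. Let $\chi'(M)$ be the
alternating product of the orders of its homology groups, with the middle one
in the denominator. For cohomologically trivial $M$, the modules
$X^\vee\otimes M$ are cohomologically trivial, and the norm identifies $C'(M)$
with $C(M)$. Thus (\ref{Tate}) yields an exact sequence
$$ 0\lra C(E_K)\lra C(Q_1)\lra C(Q_0)\lra C'(\nabla_K)\lra0 , $$
and $\chi(E_K)=\chi'(\nabla_K)\chi(Q_1)/\chi(Q_0)$.

The module $Q_1$ has a projective resolution of length $1$, on which $C$ is
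exact. By Swan's theorem, projective modules become free over $\Z_p[G]$. If
$k$ is totally complex with $r$ infinite places, the $\Z$-ranks of $Q_1$ and
$Q_0$ differ by $(r-1)\#G$. Therefore
$$ v_p(\chi(E_K))=(r-1)\,v_p(q(\Z[G]))+v_p(\chi'(\nabla_K)). $$
Now (\ref{qA}) follows from (\ref{nabla}), because the fraction on its right
side is $\chi'(A)$.

\subsection*{Proof of Prop. \ref{P1}}
In this subsection all units are ordinary units, and implied constants depend
only on $G$ and $p$. For a $G$-extension $K/k$ of totally complex fields, let
$r$ be the number of infinite places of $k$, and let $d$ be the rank of
$\Cl_p(K)$. The first step is to make $d$ small compared with $r$.

\begin{lemma}\label{Lsmall}
Let $N\ge4$ be a power of $p$. There are unramified $G$-extensions $K/k$ with
$\mu_N\subset k$, with $r$ arbitrarily large, and with $d=O(r/N)$.
\end{lemma}

\begin{proof}
Embed $G$ into a nonabelian simple alternating group. By \cite{Uch}, the
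latter is the group of an extension of number fields unramified at all finite
primes, and adjoining roots of unity does not change the group. We thus find
unramified $G$-extensions $K/k$ with $\mu_N\subset k$ and $r$ as large as we
like. We will improve them by repeated base change.

Let $\Sigma$ be a simple $\F_p[G]$-module, let $D=\End_G\Sigma$, and let
$\Sigma^*=\Hom(\Sigma,\mu_p)$, which is again a simple $\F_p[G]$-module.
Denote by $\Theta(k,\Sigma)\subseteq H^1(k,\Sigma)$ the space of everywhere
unramified classes, and by $\theta_\Sigma(k)$ its dimension over $\F_p$. Let
$V(\Sigma)\subseteq H^1(k,\Sigma)$ consist of the classes that are everywhere
locally orthogonal to the unramified classes of $\Sigma^*$. Both are
$D$-spaces. Unramified classes are mutually orthogonal, so
$\Theta(k,\Sigma)\subseteq V(\Sigma)$; away from $p$, the classes in
$V(\Sigma)$ are unramified. In the Greenberg--Wiles formula
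\cite[Thm. 8.7.9]{NSW} for these local conditions only the complex places
contribute, and it reads
$$ \dim V(\Sigma)=\theta_{\Sigma^*}(k)+r\dim\Sigma . $$

Restriction to $K$ maps $V(\Sigma)$ onto a space $\overline V(\Sigma)$ of
$G$-homomorphisms $\Gal(\overline K/K)^{\rm ab}\lra\Sigma$. Its kernel has
dimension at most $c=\max_\Sigma\dim H^1(G,\Sigma)$. The evaluation map
$$ \Gal(\overline K/K)\lra\bigoplus_\Sigma\Hom_D(\overline V(\Sigma),\Sigma) $$
is onto. Otherwise its image, a proper submodule of a semisimple module, would
be killed by a nonzero $G$-homomorphism to some $\Sigma$, that is, by a nonzero
element of $\overline V(\Sigma)$. Put $t=r-c$. By Chebotarev's theorem there
are distinct primes $\fp_1,\ldots,\fp_t\nmid p$ of $k$, split in $K$, such that
for every $\Sigma$ the evaluation at Frobenius elements
$V(\Sigma)\lra\Sigma^t$ is onto and has the largest possible rank on the image
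of $\Theta(k,\Sigma)$ in $\overline V(\Sigma)$. This has two consequences:
\begin{enumerate}
\item[(a)] the classes in $\Theta(k,\Sigma)$ that vanish at
$\fp_1,\ldots,\fp_t$ form a space of dimension at most
$\max(\theta_\Sigma(k)-r\dim\Sigma,0)+O(1)$;
\item[(b)] a class in $H^1(k,\Sigma)$ that is unramified outside
$\fp_1,\ldots,\fp_t$ is unramified everywhere.
\end{enumerate}
To see (b), pair the class with $V(\Sigma^*)$. By reciprocity and
surjectivity, it is orthogonal at each $\fp_j$ to all unramified classes.

Choose a further prime $\fp_0\nmid p$ with $\fp_0\fp_1\cdots\fp_t=(\alpha)$,
where $\alpha$ is a local $N$-th power at the primes above $p$. Then
$k'=k(\sqrt[N]\alpha\,)$ is cyclic of degree $N$ over $k$, totally ramified at
the $\fp_j$, and unramified elsewhere. So $Kk'/k'$ is an unramified
$G$-extension. Let $\sigma$ generate $\Gal(k'/k)$, and let
$\Theta'\subseteq\Theta(k',\Sigma)$ consist of the classes vanishing at the
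primes above $\fp_1,\ldots,\fp_t$. As $(\sigma-1)^N=0$ on $\Theta'$, we have
$$ \theta_\Sigma(k')\le t\dim\Sigma+N\dim\Theta'^{\,\sigma}. $$
Let $U$ be the inverse image of $\Theta'$ in $H^1(k,\Sigma)$. The
inflation-restriction sequence gives $\dim\Theta'^{\,\sigma}\le\dim U+1$, since
$H^2(\langle\sigma\rangle,\Sigma^G)$ has dimension at most $1$. The classes in
$U$ are unramified outside $\fp_0,\ldots,\fp_t$, so by (b) the subspace
$U\cap\Theta(k,\Sigma)$ has codimension at most $\dim\Sigma$ in $U$. Its
elements vanish at $\fp_1,\ldots,\fp_t$, because these primes have residue
degree $1$ in $k'$. Thus (a) applies to it.

With $x_\Sigma(k)=\theta_\Sigma(k)/(r\dim\Sigma)$, and since $k'$ has $Nr$
infinite places, we obtain
$$ x_\Sigma(k')\le\max(x_\Sigma(k)-1,0)+\frac1N+O\Big(\frac1r\Big). $$
Start with $r\ge N$ so large that the last term is at most $1/N$, and iterate.
Each $x_\Sigma$ drops by at least $\frac12$ as long as it exceeds $1$, so after
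finitely many steps all $x_\Sigma$ are and remain at most $2/N$. Finally,
inflation-restriction for the maximal unramified extension gives
$\dim\Hom_G(\Cl_p(K),\Sigma)\le\theta_\Sigma(k)+O(1)$. Hence $\Cl_p(K)$ is
generated as a $G$-module by $O(r/N)$ elements.
\end{proof}

\begin{lemma}\label{Lfree}
If $K/k$ is an unramified $G$-extension of totally complex fields, then
$E_K/E_K^p$ contains a free $\F_p[G]$-module of rank at least $r-O(d+1)$.
\end{lemma}

\begin{proof}
Let $\overline E$ be $E_K$ modulo torsion, let $M=\overline E/\overline E^p$,
and let $G_p$ be a $p$-Sylow subgroup of $G$. By (\ref{Tate}) we have
$\hH^i(G_p,E_K)\simeq\hH^{i-2}(G_p,\nabla_K)$, and for $i=0,1$ this group has
$O(d+1)$ generators. Since the torsion of $E_K$ is cyclic, it follows that
$\dim\hH^0(G_p,M)=O(d+1)$.

Over $G_p$, write $M$ as the sum of a free module and a module $M_0$ without
free summands. The norm kills $M_0$, so
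$$ \dim M_0\le\#G_p\cdot\dim M_0^{G_p}=\#G_p\cdot\dim\hH^0(G_p,M)=O(d+1). $$
Now $M$ is a summand of the module induced from its restriction to $G_p$.
Hence $M$ is the sum of a projective $\F_p[G]$-module $M_1$ and a module of
dimension $O(d+1)$. By the unit theorem and the Brauer--Nesbitt theorem,
$M\oplus\F_p$ has the same composition factors as $\F_p[G]^r$. The Cartan
matrix is nonsingular, so the multiplicities of an indecomposable projective
module in $M_1$ and in $\F_p[G]^r$ differ by $O(d+1)$. This gives a free
submodule of $M$ of the required rank, and it lifts to $E_K/E_K^p$.
\end{proof}

\subsubsection*{The choice of $K_0$}
Let $N\ge4$ be a power of $p$ that kills the given modules, and put
$\Lambda=(\Z/N\Z)[G]$. Write each given module as
$$ A=\Lambda^a/(\Lambda u_1+\ldots+\Lambda u_b),\qquad
   u_i=(u_{i1},\ldots,u_{ia})\in\Z[G]^a, $$
with the same $a$ and $b$. If first $N$ and then $r$ is taken large enough,
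Lemmas \ref{Lsmall} and \ref{Lfree} provide an unramified $G$-extension
$K_0/k_0$ with $\mu_N\subset k_0$ such that $E_{K_0}/E_{K_0}^p$ contains a
free $\F_p[G]$-module of rank $s+d$, where $s=b+(a+d)+\#G$.

The classes $x\in K_0^\times/K_0^{\times p}$ for which $K_0(\sqrt[p]x\,)/K_0$
is unramified form a space of dimension $d$. After discarding $d$ suitable
basis vectors, our free module meets this space trivially. Let
$\eps_1,\ldots,\eps_s$ be units representing the remaining basis vectors, and
let $L$ be the field generated over $K_0$ by the $N$-th roots of their
conjugates. By Kummer theory,
$$ (L:K_0)=N^{s\#G}\qquad\text{and}\qquad L\cap K_0^1=K_0 . $$

We write ideals of $K_0$ additively and identify $\mu_N$ with $\Z/N\Z$. For
$\fa$ prime to $p$, use the $N$-th power residue symbol to define
$$ \lambda_i(\fa)=\sum_{g\in G}\Big(\frac{\eps_i}{g\fa}\Big)g\ \in\Lambda . $$
Then $\lambda_i(x\fa)=\lambda_i(\fa)\overline x$ for $x\in\Z[G]$, where the bar
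is the involution induced by $g\mapsto g^{-1}$. The map $(\lambda_i)$ is the
Artin map of $L/K_0$, so it maps onto $\Lambda^s$. Choose ideals $\fc_j$ prime
to $p$ with $\lambda_j(\fc_j)=1$ and $\lambda_i(\fc_j)=0$ for $i\ne j$. We
index the last $\#G$ of the $\eps_i$, $\lambda_i$, $\fc_i$ by the elements of
$G$. Let $\fm$ be a power of $p$ divisible by the conductor of $L/K_0$, and so
large that numbers $\equiv1\bmod\fm$ in $K_0$ or $k_0$ are local $N$-th powers
at the primes above $p$.

\subsubsection*{The choice of $k$}
Fix $A$. We choose three sets of primes of $K_0$. All of them are to be split
over $k_0$, to lie above distinct primes of $k_0$, and to be prime to $p$ and
to the conjugates of the $\fc_i$.

First choose $\fP_1,\ldots,\fP_a$ such that
$$ \fP_j=(\beta_j)+\sum_{i\le b}\overline u_{ij}\fc_i,\qquad
   \beta_j\equiv1\bmod\fm . $$
Then $\lambda_i(\fP_j)=u_{ij}$ for $i\le b$, and $\lambda_i(\fP_j)=0$ for
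$i>b$. Let $\beta:\Lambda^a\lra K_0^\times/K_0^{\times N}$ be the
$G$-homomorphism sending the basis to the $\beta_j$. The valuations at the
conjugates of the $\fP_j$ show that $\beta$ is injective, and that the
corresponding Kummer extension meets $K_0^1$ in $K_0$. Its group over $K_0$ is
the dual of $\Lambda^a$. We identify this dual with $\Lambda^a$ by pairing $x$
and $y$ to the coefficient of $1$ in $\sum x_j\overline y_j$. As
$H^2(G,\Lambda^a)=0$, the group over $k_0$ is $\Lambda^a\rtimes G$.

Let $L_A$ be the subfield belonging to the quotient $A\rtimes G$. It is
generated by the $N$-th roots of those $\beta(x)$ for which
$\sum_jx_j\overline u_{ij}=0$ for all $i\le b$. The divisor of such a
$\beta(x)$ is $\sum x_j\fP_j$ modulo $N$, so $L_A/K_0$ is unramified outside
the conjugates of the $\fP_j$. Putting $\Omega_A=L_AK_0^1$, we have
\begin{equation}\label{OA}
 \Gal(\Omega_A/k_0)\simeq A\rtimes\Gal(K_0^1/k_0).
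\end{equation}

Next, $L/K_0$ is unramified outside $p$ and $\Omega_A/K_0$ is unramified at
$p$. Hence $L\cap\Omega_A\subseteq L\cap K_0^1=K_0$. We can therefore choose
$\fQ_1,\ldots,\fQ_{a+d}$ whose Frobenius elements generate the $G$-module
$\Gal(\Omega_A/K_0)\simeq A\oplus\Cl_p(K_0)$, and which satisfy
$\lambda_i(\fQ_l)=\lambda_i(\fc_{b+l})$ for all $i$.

Finally choose $\fP_0$ in the ray class modulo $\fm$ of
$$ -\sum_{j=1}^a\fP_j-\sum_{l=1}^{a+d}\fQ_l+\sum_{g\in G}(g^{-1}-1)\fc_g , $$
so that $\lambda_g(\fP_0)=g-1$. Let $T$ be the set of primes of $k_0$ below the
chosen primes. Taking norms, we see that their product is a principal ideal
$(\alpha)$ with $\alpha\equiv1\bmod\fm$. We put $k=k_0(\sqrt[N]\alpha\,)$ and
$K=K_0k$. The extension $k/k_0$ is cyclic of degree $N$, totally ramified at
$T$, and unramified elsewhere. Ramification below $\fP_0$ shows that it is
linearly disjoint from $\Omega_A$. In view of (\ref{OA}), it remains to prove
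$K^1=\Omega_Ak$.

\subsubsection*{The class field of $K$}
Let $\Omega$ be the maximal abelian $p$-extension of $K_0$ that is unramified
outside $T$ and whose ramification indices divide $N$. Then
$\Omega_Ak\subseteq\Omega$ and $(\Omega_Ak:K_0^1)=N\cdot\#A$. By class field
theory, $\Gal(\Omega/K_0^1)$ is the product of the multiplicative groups of
the residue fields above $T$, taken modulo $N$-th powers and modulo $E_{K_0}$.
The residue symbols identify it with a quotient of $\Lambda^T$, in which we
divide by at least the $G$-module generated by the vectors
$$ \big(\lambda_i(\fP_0);\ (\lambda_i(\fP_j))_j;\
   (\lambda_i(\fQ_l))_l\big),\qquad1\le i\le s . $$
The vectors indexed by $g\in G$ are $(g-1;0;0)$, so the first coordinate
contributes a subgroup of order at most $N$. Modulo this coordinate, the
vectors with $b<i\le b+a+d$ kill the coordinates of the $\fQ_l$, and those
with $i\le b$ reduce the rest to $A$. Thus $(\Omega:K_0^1)\le N\cdot\#A$, and
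$\Omega=\Omega_Ak$.

Since $K/K_0$ already has ramification index $N$ above $T$, the extension
$\Omega/K$ is unramified. So $\Omega$ is the maximal subfield of $K^1$ that is
abelian over $K_0$. If $\sigma$ generates $\Gal(K/K_0)$, this means
$$ \Cl_p(K)/\Cl_p(K)^{\sigma-1}\simeq\Gal(\Omega/K)\simeq\Gal(\Omega_A/K_0). $$
The primes of $K$ above the conjugates of the $\fQ_l$ have residue degree $1$
over $K_0$, so their classes generate this quotient. By Nakayama's lemma they
generate $\Cl_p(K)$ over $\Z_p[\sigma]$. But these primes are fixed by
$\sigma$. Hence $\sigma$ acts trivially on $\Cl_p(K)$, and $K^1=\Omega$. This
completes the proofs of Prop. \ref{P1} and Theorem \ref{T1}.

\subsection*{Proof of Theorem \ref{T2}}
Dualizing $\iota$, we see that $R^\vee$ is the kernel of the summation
$\bigoplus\Z[G]^{H_i}\lra\Z[G]$. Decompose $\Z_p[G]$ into indecomposable
projective modules $\Pi$. Then $R^\vee\otimes\Z_p$ is the direct sum of the
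lattices
$$ R_\Pi=\ker\Big(\bigoplus_i\Pi^{H_i}\lra\Pi\Big). $$
Fix $\Pi$, let $\Sigma$ be its simple quotient, and let $G_0$ be the kernel of
the action on $\Sigma$. For a normal subgroup $B$ of $G$, the module
$\Pi^B\simeq\Pi_B$ is a quotient of $\Pi$. It is therefore indecomposable if
$B\subseteq G_0$, and zero otherwise. In particular only the $i\in I_\Sigma$
contribute to $R_\Pi$. Moreover, for normal subgroups of $G$,
\begin{equation}\label{pp}
 \Pi^{B'}=\Pi^B\quad\text{if }B\subseteq B'\subseteq G_0
 \text{ and }p\nmid(B':B),
\end{equation}
because $\Pi^{B'}$ is then a nonzero direct summand of $\Pi^B$.

\subsubsection*{Sufficiency}
Suppose that a tree on $I_\Sigma$ is given. By (\ref{pp}),
$\Pi^{H_iH_j}\subseteq\Pi^{H_l}$ whenever $l$ lies between $i$ and $j$. We
claim that the trivial relations along the edges define an injection
$$ \partial:\bigoplus_{\text{edges }ij}\Pi^{H_iH_j}\lra
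   \bigoplus_i\Pi^{H_i} $$
with image $R_\Pi$. For an irreducible constituent $V$ of $\Pi\otimes\Q_p$,
each $V^{H_i}$ is $V$ or $0$, and the $i$ with $V^{H_i}=V$ form a nonempty
subtree. The augmented chain complex of a tree is exact, so the claim holds
over $\Q_p$. If we choose a root $o$, then $\cok\partial$ has a filtration
with quotients $\Pi^{H_o}$ and $\Pi^{H_j}/\Pi^{H_iH_j}$, where $j\ne o$ and
$i$ is the neighbour of $j$ towards $o$. These are torsion-free, and the claim
follows.

Consequently
$$ \sum_i[\Pi^{H_i}]-[R_\Pi]
  =\sum_i[\Pi^{H_i}]-\sum_{\text{edges }ij}[\Pi^{H_iH_j}]
  =\sum_{I\ne\emptyset}(-1)^{\#I-1}[\Pi^{H_I}] . $$
The last equality follows by induction on removing a leaf $j$ with neighbour
$i$: apart from $\{j\}$ and $\{i,j\}$, the sets containing $j$ cancel in pairs
$I\setminus\{i\}$, $I\cup\{i\}$. Summing over $\Pi$ and dualizing, we obtain
(\ref{crit}) with right side $\sum_I(-1)^{\#I}[\Z[G/H_I]]_p$. This proves
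(\ref{incl}).

The claim also shows that $\bigoplus_{i<j}\Z[G]^{H_iH_j}\lra R^\vee$ is a split
surjection over $\Z_p$. Applying the functor $X\mapsto(X\otimes M)^G$, we find
that $\Hom_G(R,M)$ agrees over $\Z_p$ with the group of trivial relations.
This is the assertion about $\delta(K)$.

\subsubsection*{Necessity}
If (\ref{crit}) holds, then $R_\Pi$ is a direct summand of a permutation
lattice. Let $B$ run through the normal subgroups of $G$ contained in $G_0$.
For a $\Z_p[G]$-lattice $X$, let $W_B(X)$ be the image of the trace
$\Tr_{G_0/B}X^B$ in $X^{G_0}/pX^{G_0}$. If $X$ is a permutation lattice, the
sums over the $G_0$-orbits form a basis of this space. The subspace $W_B(X)$
is spanned by those orbits whose stabilizers $Q$ satisfy $p\nmid(QB:B)$. So the
$W_B(X)$ generate a distributive lattice of subspaces. This property passes to
direct summands, and hence holds for $R_\Pi$.

For $J\subseteq I_\Sigma$, let $Z(J)\subseteq\F_p^{I_\Sigma}$ be the space of
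vectors with support in $J$ and sum $0$. Put
$J_B=\{i\in I_\Sigma:p\nmid(H_iB:B)\}$. We claim that
$$ W_B(R_\Pi)=Z(J_B)\otimes(\Pi^{G_0}/p\Pi^{G_0}). $$
Since $\Pi$ is projective, $\Tr_{G_0/B}\Pi^{H_iB}=(H_iB:B)\,\Pi^{G_0}$, which
gives the inclusion from left to right. Conversely, if $i,j\in J_B$, then
$\Pi^{H_iB}=\Pi^B=\Pi^{H_jB}$ by (\ref{pp}). The traces of the trivial
relations with entries $\pm x\in\Pi^B$ at $i$ and $j$ give the other
inclusion. It follows that the $Z(J_B)$ generate a distributive lattice.

We have $i\in J_B$ if and only if $B$ contains all elements of $H_i$ of
$p$-power order. So the sets $J_B$ are closed under intersection. List them
without repetition as $J_1,J_2,\ldots$ in order of increasing size; the last
one is $J_{G_0}=I_\Sigma$. Identify an edge $ij$ with the difference of the
$i$-th and $j$-th unit vectors. We construct inductively a linearly
independent set of edges which, after step $l$, spans
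$Z(J_1)+\ldots+Z(J_l)$ and contains a basis of each of these $l$ spaces. By
distributivity,
$$ Z(J_l)\cap\sum_{j<l}Z(J_j)=\sum_{j<l}Z(J_l\cap J_j). $$
Each $J_l\cap J_j$ occurs earlier in the list, so this space is spanned by
edges already chosen. We complete these to a basis of $Z(J_l)$ by further
edges in $J_l$; the whole set remains independent.

In the end we have a tree on $I_\Sigma$ in which every nonempty $J_B$ is
connected. Taking $B=H_iH_j$, we see that the path from $i$ to $j$ lies in
$J_B$. This is the tree condition.

\section{Abelian Extensions}
Let $G$ be abelian, and let the $k_i$ be all cyclic subextensions $F/k$ of
$K/k$, including $k$. For such an $F$ put
$$ h^*(F)=\prod_{k\subseteq F'\subseteq F}h(F')^{\mu((F:F'))}, $$
where $\mu$ is the M\"obius function. Let $c_p$ be the number of nontrivial
cyclic $p$-subgroups of the character group $\hG$, let $o(\psi)$ be the order
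of $\psi\in\hG$, and set
$$ g(G)=\frac1{\#G}\prod_pp^{c_p},\qquad
   i(G)=\prod_{\psi\in\hG}\Big(\frac{\#G}
   {o(\psi)\prod_{p\mid o(\psi)}p^{1/(p-1)}}\Big)^{1/2}. $$
Both numbers are $1$ for cyclic groups.

\begin{thm}\label{T3}
For every abelian extension $K/k$ and every $S$,
\begin{equation}\label{ab}
 h(K)=\frac{q(K)}{g(G)\,\delta(K)}\
 \prod_{\fp\in S}\frac{g(G_\fp)^{(G:G_\fp)}}{i(G/G_\fp)}\
 \prod_{F/k\ \mathrm{cyclic}}h^*(F),
\end{equation}
where $G_\fp$ is the decomposition group. The integer $\delta(K)$ has the
following properties:
\begin{enumerate}
\item[(a)] it divides $g(G)$, and it is prime to $p$ unless $\mu_p\subset K$;
\item[(b)] it equals $g(G)$ if $\mu_w\subset k$, where $w$ is the exponent of
$G$, and $K/k$ is generated by $w$-th roots of elements of $E_k$;
\item[(c)] it equals $1$ if $k=\Q$ and $S=\{\infty\}$.
\end{enumerate}
\end{thm}

In particular, the class number of an abelian number field $K$ with maximal
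real subfield $K^+$ is
\begin{equation}\label{abQ}
 h(K)=\frac{q(K)}{g(G)\,i(\Gal(K^+/\Q))}\prod_{F\ \mathrm{cyclic}}h^*(F).
\end{equation}

For torsion-free modules, the index attached to this family was studied by
Gillard \cite{Gil} and de Smit \cite{dS1}. The latter computed it for rings of
integers, which amounts to finding $i(G)$. At primes $p$ with
$\mu_p\not\subset K$, formula (\ref{ab}) is close to what his results on
factor equivalence give.

\subsection*{Proof of (\ref{ab})}
For a simple $\F_p[G]$-module $\Sigma$, the fixed field $k_\Sigma$ of the
kernel of the action is cyclic of degree prime to $p$ over $k$. The set
$I_\Sigma$ consists of the cyclic $F\supseteq k_\Sigma$. Let $F_{(p)}$ be the
maximal $p$-subextension of $F/k$. If $F\ne F_{(p)}k_\Sigma$, join $F$ to
$F_{(p)}k_\Sigma$. If $F=F_{(p)}k_\Sigma\ne k_\Sigma$, join $F$ to its subfield
of index $p$. In the resulting tree, all fields between $F$ and $F'$ contain
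$F_{(p)}\cap F'_{(p)}$. So the tree condition holds at every $p$, and
(\ref{incl}) is an equality.

Call a function $f$ on $\hG$ a {\em density} for a positive function $\Phi$ of
the cyclic subextensions if $\log\Phi(F)$ is the sum of $f(\psi)$ over the
characters of $F/k$. Every character belongs to some $k_i$, so
inclusion-exclusion gives
\begin{equation}\label{dens}
 \sum_{I\ne\emptyset}(-1)^{\#I-1}\log\Phi(k_I)=\sum_{\psi\in\hG}f(\psi).
\end{equation}
We get a density for $h$ by distributing $\log h^*(F)$ evenly among the
faithful characters of $F/k$. A density for $(F:k)$ is given by
$\nu(\psi)=\log p/\varphi(p^j)$ if $o(\psi)=p^j>1$, and $\nu(\psi)=0$
otherwise; its sum is $\log(\#G\cdot g(G))$. A density for
$\prod_{v\mid\fp}n_v$ is $\nu(\psi|_{G_\fp})$, with sum
$(G:G_\fp)\log(\#G_\fp\cdot g(G_\fp))$. The left side of (\ref{incl}) is
therefore
$$ \frac{h(K)}{\prod_Fh^*(F)}\cdot g(G)\cdot
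   \prod_{\fp\in S}g(G_\fp)^{-(G:G_\fp)} . $$

Now $Y=\bigoplus_{\fp\in S}\Z[G/G_\fp]$, and our family of subgroups maps onto
the corresponding family in $G/G_\fp$. So it remains to show $q(\Z[G])=i(G)$.
Apply Lemma \ref{Lvol}, for all $p$ and with $m=1$, to two lattices. The first
is $\Z[G]$ with orthonormal basis $G$, for which $\rho=1$. The second is an
orthogonal sum $M$ of $G$-lattices in the irreducible constituents of $\Q[G]$,
for which $\chi=1$. In $\rho(M)$ the volumes of the summands cancel by
inclusion-exclusion, and only the scaling factors remain. Thus
$$ q(\Z[G])^2=\prod_{I\ne\emptyset}(K:k_I)^{(-1)^{\#I-1}(k_I:k)} . $$
Differentiating $N^z=\sum_{l\mid N}l^z\prod_{p\mid l}(1-p^{-z})$ at $z=1$ shows
that $\log o(\psi)+\sum_{p\mid o(\psi)}\frac{\log p}{p-1}$ is a density for
$(F:k)^{(F:k)}$. Now (\ref{dens}) gives $q(\Z[G])=i(G)$.

\subsubsection*{The factor $\delta(K)$}
Fix $p$, and list the cyclic subextensions of $p$-power degree as
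$F_0=k,F_1,\ldots,F_{c_p}$, each after its subfields. Let $F_{j'}$ be the
subfield of index $p$ in $F_j$. Under the prime-to-$p$ part of $G$, the module
$E_K\otimes\Z_p$ splits into components $M$, one for each $\Sigma$. Let $M_j$
be the part of $M$ fixed by $\Gal(K/F_jk_\Sigma)$.

For $M$, the trivial relations are the direct sum of those along the edges of
our tree. The vertices $F\ne F_{(p)}k_\Sigma$ may be omitted, since they have
the same invariants as their neighbours. Filtering the relations by their last
nonzero entry, we find that the $p$-part of $\delta(K)$ is
\begin{equation}\label{delta}
 \prod_M\prod_{j\ge1}\big(M_j\cap(M_0+\ldots+M_{j-1}):M_{j'}\big).
\end{equation}

Let $\sigma$ generate $\Gal(F_jk_\Sigma/F_{j'}k_\Sigma)$. Then $\sigma-1$
embeds the $j$-th quotient in (\ref{delta}), which is finite, into the group
of roots of unity in $M_j$ whose norm under $\sigma$ is $1$. This group is
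trivial unless $\mu_p\subset K$ and $\Sigma\simeq\mu_p$. In that case it is
$\mu_p$, except possibly when $p=2$ and $F_j=F_{j'}(\sqrt{-1}\,)$. Indeed,
$1+u+\ldots+u^{p-1}$ has valuation $1$ if $u\equiv1\bmod p$ (modulo $4$ if
$p=2$). As $F_j/k$ is cyclic, the exception only occurs for
$F_j=k(\sqrt{-1}\,)$.

Write the maximal $p$-subextension of $K/k$ as a compositum of linearly
disjoint cyclic extensions $Z_1,Z_2,\ldots$. If $p=2$ and $\sqrt{-1}\in K$, we
may assume $\sqrt{-1}\in Z_1$, because an element of order $2$ in a finite
abelian $2$-group lies in a cyclic direct summand. List first the subfields of
$Z_1$, then those of $Z_2$, and so on. For these $v_p(\#G)$ indices $j$ we have
$F_j\cap F_0\cdots F_{j-1}=F_{j'}$, so they contribute $1$ to (\ref{delta}).
Each of the other $v_p(g(G))$ indices contributes $1$ or $p$. This proves (a).

In case (b), each $\psi\in\hG$ has an $\alpha_\psi\in E_K$ with
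$\alpha_\psi^{\,\tau}=\psi(\tau)\alpha_\psi$ for all $\tau\in G$. For one of
the other indices $j$, write a faithful character of $F_j/k$ as
$\prod\psi_l$, where $\psi_l$ is a character of $Z_l/k$. Then
$\prod\alpha_{\psi_l}$ lies in $F_j$ but not in $F_{j'}$, so $j$ contributes
$p$.

In case (c), let first $p$ be odd and $\mu_p\subset K$. Complex conjugation
acts as $-1$ on the component $M$ belonging to $\mu_p$, so $M$ consists of
roots of unity. List first the $F_j$ contained in $\Q(\mu_{p^\infty})$. They
form a chain and contribute $1$, and $M_j=M_{j'}$ for all later $j$. For $p=2$,
list $\Q(\sqrt{-1}\,)$ as $F_1$ if it occurs. If some $j$ contributes, then
$F_j\ne\Q(\sqrt{-1}\,)$, and $F_j$ contains a unit $x$ with $x^\sigma=-x$. Let
$\tau$ generate $\Gal(F_j/\Q)$ and have order $2l$. Then
$y=x^{1+\tau+\ldots+\tau^{l-1}}$ is a unit with $y^\tau=-y$, whence $y^2=-1$.
This is impossible, since the quadratic subfield of a cyclic field of degree
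divisible by $4$ is real.

\subsection*{Examples}
For the four-group we have $g(G)=i(G)=2$. If $\delta(K)=2$, then (\ref{delta}),
with each quadratic subextension in turn listed last, shows that all
$E_i/E_k$ have $2$-torsion. So $K/k$ is generated by square roots of units.
Together with (b) this gives $\delta(K)=2^v$. Exactly $\kappa+1-d$ infinite
places have trivial decomposition group, and (\ref{ab}) becomes (\ref{V4}).

For $K=\Q(\mu_{16})$ the group has type $(4,2)$, the field $K^+$ is cyclic, and
$g(G)=4$. All subfields have class number $1$, so (\ref{abQ}) gives $q(K)=4$.
Indeed $E_K=\mu_{16}E_{K^+}$, while the units of the cyclic subfields generate
$\mu_4E_{K^+}$.

We conclude with two families for which there is no formula. If $G$ is a
$p$-group satisfying the tree condition, the $k_i$ containing a given field
form a subtree. Three subtrees that meet pairwise have a common vertex. Hence
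if each of the composita $F_1F_2$, $F_1F_3$, $F_2F_3$ lies in some $k_i$, then
so does $F_1F_2F_3$.
\begin{itemize}
\item Let $G=(\Z/p\Z)^3$, and let the $k_i$ be all proper subextensions. Three
independent subextensions of degree $p$ violate this condition. For $p=2$,
then, the index of the units coming from the seven biquadratic subextensions
is not determined by the signature and the $2$-class numbers.
\item Let $p$ be odd, and let $G$ be the free group of rank $3$, class $2$ and
exponent $p$; it has order $p^6$. Let the $H_i$ be the kernels of the
irreducible complex characters, which for abelian groups is the family of
Theorem \ref{T3}. Take independent subextensions $F_1,F_2,F_3$ of degree $p$.
Any two of them lie in a subextension whose group is nonabelian of order
$p^3$, and this is one of the $k_i$. Suppose that some $k_i$ contained all
three. Then $\Gal(k_i/k)$ would have centre of order $p$ and abelianization
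$\F_p^3$. The commutator would define a nondegenerate alternating form on
$\F_p^3$, which is impossible. So Theorem \ref{T3} does not extend to all
Galois groups by this choice of subfields.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bar} A. Bartel, {\em On Brauer--Kuroda type relations of $S$-class
numbers in dihedral extensions}, J. Reine Angew. Math. {\bf 668} (2012),
211--244.

\bibitem{BdS} A. Bartel, B. de Smit, {\em Index formulae for integral Galois
modules}, J. London Math. Soc. {\bf 88} (2013), 845--859.

\bibitem{BFMY} C. Beeri, R. Fagin, D. Maier, M. Yannakakis, {\em On the
desirability of acyclic database schemes}, J. ACM {\bf 30} (1983), 479--513.

\bibitem{Bra} R. Brauer, {\em Beziehungen zwischen Klassenzahlen von
Teilk\"orpern eines galoisschen K\"orpers}, Math. Nachr. {\bf 4} (1951),
158--174.

\bibitem{Cap} L. Caputo, {\em An algebraic proof of Brauer's class number
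formula}, arXiv:2505.01349.

\bibitem{CN} L. Caputo, F. A. E. Nuccio, {\em Class number formula for
dihedral extensions}, arXiv:1803.04064.

\bibitem{DD} T. Dokchitser, V. Dokchitser, {\em Regulator constants and the
parity conjecture}, Invent. Math. {\bf 178} (2009), 23--71.

\bibitem{Gil} R. Gillard, {\em Remarques sur les unit\'es cyclotomiques et les
unit\'es elliptiques}, J. Number Theory {\bf 11} (1979), 21--48.

\bibitem{HMR} F. Hajir, C. Maire, R. Ramakrishna, {\em On Ozaki's theorem
realizing prescribed $p$-groups as $p$-class tower groups}, Algebra Number
Theory {\bf 18} (2024), 771--786.

\bibitem{Kan} E. Kani, {\em Discriminants of Hermitian $R[G]$-modules and
Brauer's class number relation}, in: Algebra and Number Theory, de Gruyter,
Berlin, 1994.

\bibitem{KO} T. Kataoka, M. Ozaki, {\em Construction of a $p$-extension of
number fields whose unit group has prescribed Galois module structure},
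arXiv:2603.17395.

\bibitem{Kim} K.-S. Kim, {\em Maximal unramified $p$-extensions with
prescribed Galois groups: a quantitative refinement of Ozaki's theorem},
arXiv:2609.22766.

\bibitem{Kur} S. Kuroda, {\em \"Uber die Klassenzahlen algebraischer
Zahlk\"orper}, Nagoya Math. J. {\bf 1} (1950), 1--10.

\bibitem{Lem} F. Lemmermeyer, {\em Kuroda's class number formula}, Acta Arith.
{\bf 66} (1994), 245--260; arXiv:2607.27034.

\bibitem{Lov} L. Lov\'asz, {\em Operations with structures}, Acta Math. Acad.
Sci. Hungar. {\bf 18} (1967), 321--328.

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, {\em Cohomology of Number
Fields}, 2nd ed., Springer, 2008.

\bibitem{Oza} M. Ozaki, {\em Construction of maximal unramified $p$-extensions
with prescribed Galois groups}, Invent. Math. {\bf 183} (2011), 649--680.

\bibitem{dS1} B. de Smit, {\em Factor equivalence results for integers and
units}, Enseign. Math. {\bf 42} (1996), 383--394; see also the preprint {\em
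Factorizability and Galois module structure}, 1994.

\bibitem{dS2} B. de Smit, {\em Brauer--Kuroda relations for $S$-class
numbers}, Acta Arith. {\bf 98} (2001), 133--146.

\bibitem{dS3} B. de Smit, {\em An algebraic proof of Brauer's class number
relations}, manuscript, 2002.

\bibitem{Uch} K. Uchida, {\em Unramified extensions of quadratic number
fields, II}, T\^ohoku Math. J. {\bf 22} (1970), 220--224.

\end{thebibliography}

\end{document}
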